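\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pr}{\mathrm{pr}}

\title[The Gromov width without virtual classes]{The Gromov width of uniruled manifolds without virtual classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonala and Cupit-Foutou bounded the Gromov width of a uniruled projective K\"ahler manifold by the area of any minimal curve, using the virtual fundamental class of Gromov--Witten theory. We obtain this bound by counting the boundary points of one compact $1$-manifold. The only analytic inputs are Gromov compactness and the generic regularity of simple curves. Their bound for toric manifolds follows directly.
\end{abstract}

\maketitle

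\section{Introduction}

The Gromov width $w_G(X,\omega)$ of a symplectic manifold of dimension $2n$ is the supremum of the numbers $\pi r^2$ for which the standard ball $B^{2n}(r)$ has a symplectic embedding into $X$. Since Gromov's paper~\cite{Gro}, the usual source of upper bounds has been holomorphic spheres through a prescribed point (see e.g.~\cite{Lu,HLS}).

This note is about K\"ahler manifolds covered by rational curves. A \emph{minimal curve} of a projective manifold is a member of an irreducible family of rational curves whose members through a general point form a non-empty projective variety. The curves of such a family have the same area and sweep out a set with non-empty interior. So the second assertion below, which is the main theorem of Bonala and Cupit-Foutou~\cite[Theorem 1.1]{BCF}, is a special case of the first.

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a compact connected K\"ahler manifold. If the rational curves of area at most $a$ cover a non-empty open subset of $X$, then $w_G(X,\omega)\leq a$. In particular, if $X$ is projective, every minimal curve $C$ satisfies
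$$
w_G(X,\omega)\leq\int_C\omega .
$$
\end{theorem}

The proof in~\cite{BCF} shows, after Koll\'ar and Ruan, that a Gromov--Witten invariant is non-zero. Since $X$ need not be semipositive, multiply covered spheres may occur in families of too large a dimension, and the invariant is defined through a virtual fundamental class. The construction of this class, which is quoted there, is by far the heaviest part of the argument. Our simplification is to remove it. We use no gluing theorem, Kuranishi chart, multivalued perturbation or Donaldson hypersurface, and we define no invariant.

The idea is to attach to each curve $u$ a tuple $s$ of $k$ holomorphic sections of $u^*L$, for a positive line bundle $L$. If these span $H^0(u^*L)$, then $(u,[s])$ is a simple curve in $X\times\PP^{k-1}$, even when $u$ is a multiple cover. The codimension of the tuples which do not span grows with $k$, while the dimension of the space of curves $u$ stays fixed. For large $k$, a generic linear section therefore misses these tuples, and a classical cobordism of simple curves remains. Section~\ref{sec:kahler} carries this out.

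Now let $X$ be toric, with fan $\Sigma$. For a ray $\rho\in\Sigma(1)$, write $\eta_\rho$ for its primitive generator and $D_\rho$ for its divisor. By a \emph{relation} we mean a non-zero family $\mathbf a=(a_\rho)$ of non-negative integers with $\sum_\rho a_\rho\eta_\rho=0$. In Section~\ref{sec:toric} we recover~\cite[Theorem 1.2]{BCF}.

\begin{theorem}\label{thm:toric}
If $(X,\omega)$ is a compact K\"ahler toric manifold and $[\omega]=\sum_\rho\kappa_\rho[D_\rho]$, then
$$
w_G(X,\omega)\leq\min\big\{{\textstyle\sum}_\rho\kappa_\rho a_\rho:\ \mathbf a\text{ is a relation}\big\}.
$$
Every minimizing relation has all $a_\rho\leq1$.
\end{theorem}

Subsection~\ref{sec:comparison} compares the proof with earlier ones and records what is borrowed from them.

\section{The upper bound for K\"ahler manifolds}\label{sec:kahler}

We first state the two classical theorems that we use and describe the curves of least area through a general point. We then reduce Theorem~\ref{thm:main} to an existence statement, which is proved in the last two subsections.

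\subsection{Compactness and transversality}

Let $(W,\Omega)$ be a closed symplectic manifold. Almost complex structures are always smooth and tame. Stable maps have genus $0$, a non-zero homology class and one marked point, which we place at $\infty$ if the domain is $\PP^1$. A stable map is \emph{simple} if its non-constant components are not multiple covers and have distinct images. On these components it is then injective outside a countable set~\cite[\S\S2.4--2.5]{MS}.

\begin{theorem}[{Gromov; see~\cite[\S\S5.2--5.5]{MS}}]\label{thm:compact}
Let $J_\nu\to J$ in $C^\infty$, and let $v_\nu$ be stable $J_\nu$-holomorphic maps of bounded area. Then a subsequence converges to a stable $J$-holomorphic map $v$. Along it, the homology class is eventually that of $v$, the images and the values at the marked point converge, and $\int v_\nu^*\gamma\to\int v^*\gamma$ for every continuous $2$-form $\gamma$.
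\end{theorem}

The last property holds because the convergence is smooth outside regions of arbitrarily small area.

\begin{theorem}[{\cite[\S\S3.1--3.4 and 6.2--6.3]{MS}}]\label{thm:generic}
Let $Q\subset W$ be a closed oriented submanifold. Any path $(J_t)_{0\leq t\leq1}$ has arbitrarily $C^\infty$-small perturbations, with the same ends, having the following property. For each class $B$ and each combinatorial type with $e$ nodes, consider the pairs $(t,v)$, where $0<t<1$ and $v$ is a simple stable $J_t$-holomorphic map of this class and type with marked point in $Q$. These pairs form a manifold of real dimension
$$
\dim Q+2c_1(B)-3-2e .
$$
For $e=0$ this manifold is oriented. If $J_0$ is integrable and $Q$ is complex, it can be given as boundary the simple $J_0$-holomorphic spheres of class $B$ with $v(\infty)\in Q$ and $H^1(v^*TW(-\infty))=0$. Up to an overall sign, the boundary orientation is the complex one.
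\end{theorem}

In~\cite{MS} the nodal case is written out for a single $J$; the Sard--Smale argument is the same for paths. We need two consequences of Theorem~\ref{thm:compact}. Note that a complex vector bundle with a connection pulls back to a holomorphic bundle on any nodal Riemann surface.

\begin{lemma}\label{lem:limits}
Let $J_\nu$ and $v_\nu$ be as in Theorem~\ref{thm:compact}.
\begin{enumerate}
\item If $v_\nu\to v$ and $v$ is simple, then $v_\nu$ is simple for large $\nu$.
\item Let $E\to W$ be a Hermitian vector bundle with a unitary connection, and let $s_\nu\in H^0(v_\nu^*E)$ satisfy $\max|s_\nu|=1$. Then a subsequence of the $s_\nu$, viewed as stable maps to $E$, converges to some $s\in H^0(v^*E)$, where $v_\nu\to v$ and $\max|s|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, along a subsequence, $v_\nu$ covers some sphere $w_\nu$ at least twice, and $w_\nu$ converges to a non-constant stable map $w$. In the limit, $\int v^*(\chi\Omega)\geq2\int w^*(\chi\Omega)$ for all continuous functions $\chi\geq0$. By the area formula, almost every point of the image of $w$ has at least two preimages under $v$. So $v$ is not simple.

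(2) The connection and the complex structure of the fibres lift $J_\nu$ and $J$ to the closed manifold $\PP(E\oplus\C)$. For large $\nu$ the lifts are tamed by $\Omega+\varepsilon\tau$, where $\tau$ is the Chern form of $\mathcal O(1)$ and $\varepsilon>0$ is small. A holomorphic curve in $E$ is the same as a holomorphic section along a holomorphic curve in $W$. As $s_\nu$ is homotopic to $v_\nu$, Theorem~\ref{thm:compact} applies, and the limit has $\max|s|=1$. A component lying in a fibre is bounded, hence constant, so the projection $v$ of $s$ is stable.
\end{proof}

\subsection{Curves of least area}

From now on $(X,\omega)$ and $a$ are as in Theorem~\ref{thm:main}, and $J_0$ is the complex structure of $X$. The choice of curves made here is that of Koll\'ar~\cite{Kol} and Ruan~\cite{Ruan}.

The holomorphic maps $\PP^1\to X$ form a second countable complex space~\cite{Dou}, hence a countable union of complex manifolds. By Sard's theorem, the open set of Theorem~\ref{thm:main} contains a point $x$ which is a regular value of $u\mapsto u(\infty)$ on each of them. If $u(\infty)=x$, the evaluation $H^0(u^*TX)\to T_xX$ is thus onto. So $u^*TX$ is a sum of line bundles of non-negative degree, and
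\begin{equation}\label{eq:free}
H^1(u^*TX(-\infty))=0 .
\end{equation}

By Theorem~\ref{thm:compact}, some non-constant sphere through $x$ has least area. Let $A$ be its class and $\alpha\leq a$ its area. Let $M$ be the space of stable $J_0$-holomorphic maps of class $A$ with marked point at $x$. Such a map has a non-constant component through $x$, which uses up the whole area and is therefore simple. Stability then excludes constant components. By~\eqref{eq:free}, $M$ is a non-empty compact complex manifold of dimension $m=c_1(A)-2$, and it carries a universal $\PP^1$-bundle $\pr:U\to M$ with an evaluation map $ev:U\to X$. Let $\Psi\to M$ be the cotangent line at the marked point, and put $\psi=c_1(\Psi)$.

\begin{lemma}\label{lem:psi}
We have $\int_M\psi^m>0$.
\end{lemma}

\begin{proof}
Let $\sigma\in H^2(U)$ be the class of the section of marked points. The classes $ev^*[\omega]$ and $\alpha(\sigma+\pr^*\psi)$ agree on the fibres and vanish on this section, so they are equal. Hence the $(1,1)$-form $\theta=\pr_*ev^*(\omega^2)$ represents $\alpha^2\psi$. For a tangent vector given by $\xi\in H^0(u^*TX(-\infty))$, we have
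$$
\theta(\xi,i\xi)=2\int_{\PP^1}|\xi^\perp|^2\,u^*\omega\geq0,
$$
where $\xi^\perp$ is the component normal to $u$. It remains to see that $\theta$ is non-degenerate somewhere.

If it is not, then on the open set where its rank is maximal there is an embedded path $u_\tau$ tangent to its kernel. The map $(\tau,z)\mapsto u_\tau(z)$ has real rank $2$ near an immersed point of $u_0$. For small $\tau$, the irreducible curves $u_\tau(\PP^1)$ therefore share an open piece and coincide. But a simple sphere is the normalization of its image, so only finitely many points of $M$ have a given image.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

As in~\cite{Gro}, the bound comes from an existence statement.

\begin{theorem}\label{thm:exist}
For every $\omega$-tame $J_1$ there is a stable $J_1$-holomorphic map of class $A$ with marked point at $x$.
\end{theorem}

Indeed, let a ball $B^{2n}(R)$ be symplectically embedded in $X$, and let $r<R$. Symplectomorphisms act transitively on $X$, so we may take its centre to be $x$. Choose a compatible $J_1$ which is standard on $B^{2n}(r)$. Theorem~\ref{thm:exist} gives a non-constant $J_1$-holomorphic sphere through $x$ of area at most $\alpha$. Its part in $B^{2n}(r)$ is a proper holomorphic curve through the centre, and has area at least $\pi r^2$ by Lelong's inequality. Thus $\pi r^2\leq\alpha\leq a$, which proves Theorem~\ref{thm:main}.

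For the rest of this section, we suppose that Theorem~\ref{thm:exist} fails for some $J_1$.

\subsection{Framed curves and their periods}

Join $J_0$ to $J_1$ by a path $(J_t)$ having the property of Theorem~\ref{thm:generic} for $Q=X$. The closed $2$-forms taming every $J_t$ form an open cone containing $\omega$, so one of them has an integral class. Take a smooth Hermitian line bundle $L$ with this Chern class and a unitary connection on it, and put $d=c_1(L)(A)$.

Let $u:S\to X$ be a $J_t$-holomorphic map of class $A$ on a tree of spheres. The bundle $u^*L$ is trivial on the constant components and has positive degree on the others, of which there are therefore at most $d$. By induction on the tree, $u^*L$ is globally generated, $\dim H^0(u^*L)=d+1$, and sections over a connected union of components extend to $S$.

Let $k\geq d+1$. A \emph{framed curve} is a triple $(t,u,s)$, where $u$ is a stable $J_t$-holomorphic map of class $A$ with marked point at $x$, and $s=(s_1,\dots,s_k)$ is a non-zero element of $H^0(u^*L)^k$. It is \emph{degenerate} if the $s_j$ do not span $H^0(u^*L)$. By assumption, no framed curve has $t=1$. Those with $t=0$, up to scaling of $s$, form the compact manifold
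$$
P=\PP(V^{\oplus k}),
$$
where $V\to M$ is the smooth vector bundle with fibres $H^0(u^*L)$. We orient $P$ by the complex structures of its base and fibres. Its real dimension is $2p$, where
$$
p=m+k(d+1)-1 .
$$

A \emph{period} is a function of the form
$$
(u,s)\longmapsto\int_S s_j^q\,u^*\beta ,
$$
where $q\geq1$ and $\beta$ is a smooth $2$-form on $X$ with values in $L^{-q}$. This is the integral along $s$ of a $2$-form on the total space of $L^{\oplus k}$. So periods are defined for all smooth pairs $(u,s)$, and they pass to the limit in Lemma~\ref{lem:limits}(2).

\begin{lemma}\label{lem:periods}
There is a tuple $F=(F_0,\dots,F_N)$ of powers of periods, with $N\geq p$, which is homogeneous of some degree $\ell\geq1$ in $s$ and vanishes at no framed curve.
\end{lemma}

\begin{proof}
Fix a framed curve. Since $S$ is connected, some $s_j$ is not identically zero on a non-constant component. Choose there a point $z_1$ with $s_j(z_1)\neq0$, such that the preimages $z_1,\dots,z_r$ of $y=u(z_1)$ are smooth points of $S$ at which $du\neq0$. Trivialize $L$ near $y$. By Newton's identities, $\sum_i s_j(z_i)^q\neq0$ for some $q\geq1$. Take
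$$
\beta=\varepsilon^{-2}\chi\big(\mathrm{dist}(y,\cdot)^2/\varepsilon^2\big)\,\omega ,
$$
where $\chi\geq0$ is a bump function with $\chi(0)=1$ and the distance is that of the metric $\omega(\xi,J_t\xi)$. As $u^*\omega$ is the induced area form, the period tends to a positive multiple of $\sum_i s_j(z_i)^q$ when $\varepsilon\to0$.

So the periods have no common zero. This remains true if $\beta$ is restricted to a countable dense set for each $q$. By Lemma~\ref{lem:limits}(2), finitely many of these periods already have no common zero. Raise them to powers of equal degree, and repeat one if needed to get $N\geq p$.
\end{proof}

We write $[F]$ for the induced map to $\PP^N$, defined wherever $F\neq0$.

\begin{lemma}\label{lem:degree}
The map $[F]:P\to\PP^N$ has non-zero intersection number with a linear subspace of complex codimension $p$.
\end{lemma}

\begin{proof}
By homogeneity, the hyperplane class pulls back to $\ell h$, where $h=c_1(\mathcal O_P(1))$. The order of vanishing at the marked point filters $V$, with quotients $L_x\otimes\Psi^j$ for $0\leq j\leq d$. The Segre class formula gives
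$$
\int_Ph^p=\int_Mc(V)^{-k}=\int_M\prod_{j=1}^d(1+j\psi)^{-k}.
$$
The coefficient of $\psi^m$ in the product is $(-1)^m$ times a positive integer, and Lemma~\ref{lem:psi} applies.
\end{proof}

The next lemma disposes of multiple covers by a very crude dimension count.

\begin{lemma}\label{lem:avoid}
If $k$ is large, there is a linear subspace $\Lambda\subset\C^{N+1}$ of complex codimension $p$ such that $F(u,s)\notin\Lambda$ for every degenerate framed curve.
\end{lemma}

\begin{proof}
For a degenerate framed curve we can write $s_j=\sum_{i=1}^db_{ji}s'_i$, with $s'_i\in H^0(u^*L)$ and $b\in\C^{kd}$. Then $F(u,s)$ is a smooth function of $b$, of the non-constant components of $u$, and of the restrictions of $s'_1,\dots,s'_d$ to them.

There are at most $d$ such components. Each has the form $w\circ\phi$, where $\phi$ is a rational function of degree at most $d$ and $w$ is a simple $J_t$-holomorphic sphere of area at most $\alpha$. Only finitely many classes $[w]$ occur, by Theorem~\ref{thm:compact}. So the pairs $(t,w)$ range over finitely many manifolds, by Theorem~\ref{thm:generic} if $0<t<1$ and by the description of $M$ if $t=0$. The restrictions of the $s'_i$ range over the vector bundles with fibres $H^0((w\circ\phi)^*L)$. None of these data involves $k$.

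Hence the values of $[F]$ at degenerate framed curves lie in finitely many smooth images of manifolds of real dimension at most $c+2kd$, where $c$ depends neither on $k$ nor on $F$. Take $k$ so large that
$$
c+2kd<2p=2kd+2k+2m-2 .
$$
By Sard's theorem, almost every linear subspace of complex codimension $p$ misses these images.
\end{proof}

We fix such $k$, $F$ and $\Lambda$.

\subsection{Proof of Theorem~\ref{thm:exist}}

Give $Y=X\times\PP^{k-1}$ a product symplectic form, and put
$$
I_t=J_t\oplus i,\qquad Q=\{x\}\times\PP^{k-1},\qquad B=A+d\,[\mathrm{line}],\qquad E=L\boxtimes\mathcal O(-1).
$$
We equip $E$ with the product connection. As $\mathcal O(-1)\subset\C^k$, a section $s$ of $E$ along a map $v=(u,f)$ is a $k$-tuple of sections of $u^*L$, with $f=[s]$ wherever $s\neq0$. In particular $F(u,s)$ is defined.

Let $I'$ be a path of almost complex structures on $Y$ with the same ends as $I$, and let $\Lambda'\subset\C^{N+1}$ be a linear subspace of codimension $p$. A \emph{solution} for $(I',\Lambda')$ is a triple $(t,v,s)$ such that
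\begin{itemize}
\item $v=(u,f)$ is a stable $I'_t$-holomorphic map of class $B$ with marked point in $Q$;
\item $s\in H^0(v^*E)$ is non-zero, and is taken up to scaling;
\item $F(u,s)\in\Lambda'$.
\end{itemize}
By Lemma~\ref{lem:limits}(2), the space of solutions is sequentially compact. By our assumption on $J_1$, no solution has $t=1$.

\begin{lemma}\label{lem:simple}
If $(I',\Lambda')$ is close enough to $(I,\Lambda)$, then for every solution $v$ is simple, $s$ vanishes nowhere, and $F(u,s)\neq0$.
\end{lemma}

\begin{proof}
Consider first a solution for $(I,\Lambda)$. Then $u$ is $J_t$-holomorphic and the $s_j$ are holomorphic. Collapsing the unstable constant components of $u$ gives a framed curve, and changes neither $H^0(u^*L)$ nor the periods. So $F(u,s)\neq0$ by Lemma~\ref{lem:periods}, and the $s_j$ span $H^0(u^*L)$ by Lemma~\ref{lem:avoid}.

Therefore $s$ vanishes nowhere, and $f=[s]$ is given by the complete linear system of $u^*L$. It is constant on the components where $u$ is constant, and it embeds each of the others. Two of the latter have distinct images, because some section vanishes identically on one and not on the other. Thus $v$ is simple.

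If the lemma were false, there would be offending solutions for pairs tending to $(I,\Lambda)$. By Lemma~\ref{lem:limits}(2), a subsequence would converge to a solution for $(I,\Lambda)$. The three properties of the limit pass to nearby terms, the first by Lemma~\ref{lem:limits}(1) and the other two by the convergence of images and of periods. This is a contradiction.
\end{proof}

Choose $I'$ this close to $I$, with the property of Theorem~\ref{thm:generic} for $Q$. The simple stable maps of class $B$ with $e$ nodes then form manifolds of dimension
$$
2(k-1)+2\big(c_1(A)+kd\big)-3-2e=2p+1-2e .
$$
On the open and closed subsets where $v^*E$ has degree $0$ on every component, $H^0(v^*E)$ is a line depending smoothly on $(t,v)$. So $[F]$ is a smooth map on their open subsets $\{F\neq0\}$. By Lemma~\ref{lem:simple}, these contain all solutions with $t>0$.

Choose $\Lambda'$ close to $\Lambda$ with $\PP(\Lambda')$ transverse to these countably many maps and to $[F]:P\to\PP^N$. Since $\PP(\Lambda')$ has real codimension $2p$, no solution with $t>0$ has a node.

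We turn to $t=0$. The degenerate part of $P$ is compact and its image misses $\PP(\Lambda)$, so we may assume that it misses $\PP(\Lambda')$. As in the proof of Lemma~\ref{lem:simple}, the map $(u,s)\mapsto v=(u,[s])$ then identifies the points of $P$ sent to $\PP(\Lambda')$ with the solutions at $t=0$. On the non-degenerate part of $P$, this map is a diffeomorphism onto an open set of simple $I_0$-holomorphic spheres with $v(\infty)\in Q$. It preserves orientations, since it commutes with the projections to $M$ and is holomorphic on the fibres. Moreover $H^1(v^*TY(-\infty))=0$, by~\eqref{eq:free} and because $T\PP^{k-1}$ is globally generated.

By Theorem~\ref{thm:generic}, the solutions therefore form a compact oriented $1$-manifold, whose boundary is the set of solutions at $t=0$. The signed count of its boundary points must be zero. But up to sign this count is the intersection number of Lemma~\ref{lem:degree}, which is not zero. This contradiction proves Theorem~\ref{thm:exist}.\qed

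\section{The upper bound for toric varieties}\label{sec:toric}

We deduce Theorem~\ref{thm:toric} and then discuss earlier work. Our reference for toric varieties is~\cite{CLS}. For a relation $\mathbf a$, put $\kappa(\mathbf a)=\sum_\rho\kappa_\rho a_\rho$.

\subsection{Curves attached to relations}

The following construction is Payne's \cite[Proposition 2]{Pay}, and it is also used in~\cite{BCF}.

\begin{lemma}\label{lem:payne}
For every relation $\mathbf a$, the open torus $T\subset X$ is covered by non-constant holomorphic spheres of area $\kappa(\mathbf a)$.
\end{lemma}

\begin{proof}
Let $\lambda_\rho$ be the one-parameter subgroup given by $\eta_\rho$, and take distinct numbers $c_\rho\in\C$. The map $u(z)=\prod_\rho\lambda_\rho(z-c_\rho)^{a_\rho}$ extends to $\PP^1$, and $u(\infty)=1$ because $\mathbf a$ is a relation. In the chart $\C\times(\C^*)^{n-1}$ of the ray $\rho$, one sees that $u$ meets $D_\rho$ at $c_\rho$ with multiplicity $a_\rho$, and meets no other invariant divisor there. So $u$ has area $\kappa(\mathbf a)$, and its translates cover $T$.
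\end{proof}

\subsection{Proof of Theorem~\ref{thm:toric}}

Relations exist because $\Sigma$ is complete. By Lemma~\ref{lem:payne} and Theorem~\ref{thm:compact}, $\kappa$ takes finitely many values below any bound, so the minimum is attained. The inequality follows from Lemma~\ref{lem:payne} and Theorem~\ref{thm:main}.

Let $\mathbf a$ be minimizing, with support $R$. Choose a maximal cone $\sigma$ containing $\eta=\sum_{\rho\in R}\eta_\rho$. As $X$ is smooth, $\eta=\sum_\rho b_\rho\eta_\rho$ with integers $b_\rho\geq0$ supported on the rays of $\sigma$. Let $l$ be the linear form with $l(\eta_\rho)=\kappa_\rho$ for $\rho\subset\sigma$. The class $[\omega]$ is positive on all invariant curves, so its support function is strictly convex~\cite[\S\S6.1 and 6.3]{CLS}; that is, $l(\eta_\rho)<\kappa_\rho$ for all other rays. One of these rays belongs to $R$, since the generators of $\sigma$ are linearly independent. Hence
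$$
{\textstyle\sum}_\rho\kappa_\rho b_\rho=l(\eta)<{\textstyle\sum}_{\rho\in R}\kappa_\rho .
$$
If the non-negative family $(\mathbf a-\mathbf 1_R)+\mathbf b$ were not zero, it would be a relation with a smaller value of $\kappa$. So it is zero, and $\mathbf a=\mathbf 1_R$.\qed

\subsection{Comparison with earlier proofs}\label{sec:comparison}

\subsubsection{The proof in~\cite{BCF}}
That proof combines the non-vanishing theorem of Koll\'ar \cite[Theorem 4.2.10]{Kol} and Ruan~\cite[Proposition 4.9]{Ruan} with the version of Gromov's argument given in~\cite{HLS}. It takes fewer pages than ours only because it quotes the existence of the virtual class, its independence of $J$, and its agreement with the ordinary fundamental class in the regular case. Lemmas~\ref{lem:periods}--\ref{lem:simple} take the place of all three. We keep from Koll\'ar and Ruan the curves of least area through a general point, and the use of the K\"ahler form to get positivity in Lemma~\ref{lem:psi} (see also~\cite[Theorem 2.7]{LR}).

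Two further steps of~\cite{BCF} are no longer needed. One is the reduction to rational K\"ahler classes by semicontinuity of the width, which requires $[\omega]$ to lie in the real span of the N\'eron--Severi group. Our bundle $L$ is merely smooth, so all K\"ahler classes are treated at once. The other is the classification of minimal curves on toric manifolds~\cite{CFH}. It is replaced by the exchange argument above, which is modelled on Batyrev's primitive relations~\cite{Bat}.

\subsubsection{Other treatments of multiple covers}
Cieliebak and Mohnke~\cite{CM} define genus zero invariants of integral symplectic manifolds without virtual classes. They rely on Donaldson hypersurfaces, on tangency conditions, and on coherent domain-dependent perturbations over Deligne--Mumford space.

Mapping the domain to projective space by sections of a positive line bundle is the starting point of the global Kuranishi charts of Abouzaid, McLean and Smith~\cite{AMS}, from whom we take this idea and the word ``framed''. Their framings are bases, and their construction goes on to use an obstruction bundle and a gluing theorem. Taking many copies of a vector space to push the bad locus into high codimension is familiar from Totaro's approximations of classifying spaces~\cite{Tot}. What appears to be new here is to allow all non-zero tuples, so that compactness is kept, and then to discard the degenerate ones by a linear condition on powers of periods.

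\end{document}
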